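\documentclass[conference,10pt,a4paper]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\Ar}[1]{\mathsf{Ar}(#1)}
\newcommand{\Req}[1]{\mathsf{Req}\,#1?}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\dist}{\mathcal{D}}
\newcommand{\vict}{\mathsf{Vict}}
\newcommand{\fail}{\rho_{\mathsf{fail}}}
\newcommand{\nf}[1]{\widehat{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

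\begin{document}

\title{Probabilistic Strategies:\\ Tensor Completeness for Arbitrary Signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A well-founded program built from I/O operations and countable probabilistic
choice denotes a probabilistic trace strategy. Bowler, Goncharov and Levy asked
whether equality of these denotations is axiomatized by the tensor of the two
equational theories, and proved that it is when all I/O operations have finite
arity. We settle the general problem: the tensor is complete for every
signature, whatever the number of operations and the cardinality of their
arities. The proof uses the running maximum of a martingale to regroup two trace
equivalent programs until they differ only by terms that can be cancelled.

It follows that the monad of victorious strategies is always the tensor of the
distribution monad with a free monad. We also deduce a quantitative form of
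completeness, in which the tensor theory determines exactly how well two
programs can be told apart by interacting with them.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{The completeness problem}

A basic task in semantics is to find equations that account for all the
equivalences between programs. We consider this task for a small language with
two effects, interaction and probabilistic choice, in the setting of Bowler,
Goncharov and Levy~\cite{BGL}.

\paragraph*{The language}
Let $S=(\Ar{k})_{k\in K}$ be a \emph{signature}, that is, a family of sets. We
think of $k\in K$ as an output, and of $\Ar{k}$ as the set of inputs with which
the user may reply. \emph{Programs} are generated inductively by
\[
  M \Coloneqq \Req{k}(M_i)_{i\in\Ar{k}} \;\Big|\; \sum_{n\in\nats}p_n\cdot M_n ,
\]
where $p$ is a probability distribution on $\nats$. The first form emits $k$ and
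continues as $M_i$ on reply $i$. The second continues as $M_n$ with probability
$p_n$. We abbreviate a choice with probabilities $p$ and $1-p$ to $M+_pN$.

\paragraph*{Two equivalences}
The \emph{trace semantics} of a program records, for each finite dialogue, the
probability that the program produces the outputs of that dialogue when given
its inputs. Programs are \emph{trace equivalent} when these probabilities
agree. They are \emph{tensor-equivalent}, written $M\equiv N$, when they are
related by the least congruence containing the laws of \cref{fig:laws}. The
first two laws govern choice. The third says that a choice made just before an
output may equally be made just after the reply.

\begin{figure*}[t]
\begin{align}
  \sum_{n\in\nats}p_n\cdot M_n &= M_m \qquad\text{if } p_m=1 \label{eq:unit}\\
  \sum_{n\in\nats}p_n\cdot\sum_{m\in\nats}q_{n,m}\cdot M_m
    &= \sum_{m\in\nats}\Bigl(\sum_{n\in\nats}p_nq_{n,m}\Bigr)\cdot M_m \label{eq:assoc}\\
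  \sum_{n\in\nats}p_n\cdot\Req{k}(M_{n,i})_{i\in\Ar{k}}
    &= \Req{k}\Bigl(\sum_{n\in\nats}p_n\cdot M_{n,i}\Bigr)_{i\in\Ar{k}} \label{eq:tensor}
\end{align}
\caption{The two $\omega$-convex laws and the tensor law.}
\label{fig:laws}
\end{figure*}

Each law preserves trace semantics. The \emph{tensor completeness problem} asks
whether, conversely, trace equivalent programs must be tensor-equivalent.
In~\cite{BGL} this is proved in three cases:
\begin{itemize}
\item the programs use only binary choice;
\item their trace semantics is well-founded;
\item the signature is \emph{finitary}, i.e.\ every $\Ar{k}$ is finite.
\end{itemize}
The general case is left open there, with the weaker conclusion of
``completeness up to impersonation''. This yields, for trace equivalent $M$ and
$N$, a program $U$ such that $M+_{1/2}U\equiv N+_{1/2}U$. It does not suffice,
because the laws of choice do not in general allow $U$ to be cancelled.

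Our main result (\cref{thm:main}) removes all of these restrictions.
\begin{quote}
\emph{Over every signature, two programs are trace equivalent if and only if
they are tensor-equivalent.}
\end{quote}

\subsection{The difficulty by example}

Every program is tensor-equivalent to a series of well-founded pieces, so the
problem is to compare two such series. For finitary signatures, the proof
in~\cite{BGL} arranges that each partial sum is \emph{uniformly below} the
total: on its support, it falls short of the total by at least some fixed
$d>0$. The partial sums of the two series can then be interleaved. As is shown
in~\cite[Sec.~VII]{BGL}, one infinitary operation is enough to make this
arrangement impossible. The following example combines that obstruction with
the first example of~\cite[Sec.~I-B]{BGL}.

\begin{example}\label{ex:intro}
Take an operation $b$ of arity $\nats$ and constants $c_0,c_1,\ldots$, and omit
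$\mathsf{Req}$ from the notation. For $i\ge1$ let $U_i$ choose uniformly among
$c_0,c_2,\ldots,c_{2i-2}$, and $V_i$ among $c_1,c_3,\ldots,c_{2i-1}$. Put
\begin{align*}
  F(X)&=b(X,U_1,U_2,\ldots), & G(X)&=b(X,V_1,V_2,\ldots),
\end{align*}
and consider
\begin{align*}
  M&=\sum_{n\in\nats}2^{-n-1}\cdot G^n(F(c_0)),\\
  N&=\sum_{n\in\nats}2^{-n-1}\cdot F^n(G(c_0)).
\end{align*}
Both give probability $2^{-j}$ to $(b.0)^j.b$, probability $2^{-j-1}$ to
$(b.0)^{j+1}.c_0$, and probability $2^{-j-1}/i$ to $(b.0)^j.b.i.c_l$ for
$i\ge1$ and $l<2i$. Thus they are trace equivalent.

Nothing nonzero is uniformly below this semantics, since the probabilities of
the plays $b.i.c_l$ tend to $0$ as $i$ grows. Nor are the tails of the series
small in relative terms: the play $(b.0)^j.b$ gets all of its probability from
the terms with $n\ge j$.
\end{example}

This particular pair can be treated by hand, but a general proof has to cope
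with both features.

\subsection{Outline of the proof}

Let $\mu$ be the common trace semantics. We measure errors relative to $\mu$,
and proceed in three steps.

First, we identify terms that \emph{can} be cancelled. These are the series of
well-founded pieces $\eta_n\le c_n\mu$ with $\sum_nc_n<\infty$. Up to such a
term, two series are equal provided that their $n$th partial sums differ by at
most $c_n\mu$.

Second, we construct cut-off functions $\chi_n$ on plays. They increase to $1$,
but $\chi_n$ is tiny wherever the $n$th tail of either series accounts for an
appreciable fraction of $\mu$. Multiplying a strategy by $\chi_n$ destroys the
equations that make it a strategy. The central estimate is that these equations
can be restored with an error of at most $2^{1-n}\mu$, uniformly over all plays.

Third, we slice both series along the same cut-offs and regroup the slices. The
new $n$th partial sums are both close to $\chi_n\mu$, so the first step applies.

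\subsection{Distance and monads}

Combined with the definability theorem of~\cite{BGL}, completeness has two
further consequences. One is quantitative (\cref{thm:distance}): the best
advantage with which a user can distinguish $M$ from $N$ is the least $p$ such
that $M\equiv M'+_pP$ and $N\equiv N'+_pP$ for some programs $M',N',P$. The other
is that the monad $\vict_S$ of victorious strategies is the tensor of the
distribution monad and the free monad on $S$, for all $S$ (\cref{thm:monad}).

\subsection{Related work}

The problem and the closest earlier results are in~\cite{BGL}. From that paper
we take the normal forms and the subtraction lemma of \cref{sec:nf}, which we
reprove in the form that we need. The telescoping sum in \cref{prop:close} is a
variant of its argument for completeness up to cancellation. The
nondeterministic analogue of our theorem is due to Bowler, Levy and
Plotkin~\cite{BLP}. Probabilistic strategies appear in the game semantics of
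Danos and Harmer~\cite{DH}. For tensors of theories see Freyd~\cite{Freyd}, and
for their use in combining effects see Hyland, Plotkin and Power~\cite{HPP}.

Silva and Sokolova~\cite{SS} and C\^{\i}rstea et al.~\cite{CMN} give complete
axiomatizations of finite and of infinite probabilistic trace semantics,
respectively. Their languages have finite terms with recursion, whereas the
difficulty here comes from infinitary operations.

Three ingredients come from other areas. \cref{lem:AY} is a discrete-time
inequality for the processes of Az\'ema and Yor~\cite{AY}; inequalities of this
kind are used in~\cite{OY,ABPST} to prove Doob's maximal inequalities. The
calculation in \cref{prop:cancel} is a standard one for separative commutative
semigroups~\cite{CP}. Finally, the semantic half of \cref{thm:distance}, that two
systems have a common part as large as their distance allows, is known for
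random systems in cryptography~\cite{MPR,LM}.

\subsection{Structure of paper}

\cref{sec:prelims} fixes notation, and \cref{sec:nf} treats well-founded
strategies. The three steps above occupy \cref{sec:small,sec:cutoff,sec:main}.
Up to that point the paper is self-contained. \cref{sec:distance,sec:monads}
derive the consequences for distance and for monads, and \cref{sec:conc}
concludes.

\section{Preliminaries}\label{sec:prelims}

We work in ZFC, and fix an arbitrary signature $S=(\Ar{k})_{k\in K}$.

\subsection{Weighted programs}

An \emph{$\omega$-convex space}~\cite{Konig} is a set with countable convex
combinations satisfying \eqref{eq:unit} and \eqref{eq:assoc}. By these laws, a
combination depends only on the distribution that it induces on the set, and a
combination of combinations may be flattened. The $\equiv$-classes $[M]$ of
programs form such a space. To avoid renormalizing at every step, we pass to the
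cone over it.

\begin{definition}
\begin{enumerate}[wide]
\item A \emph{weighted program} $x$ is either $0$, of weight $w(x)=0$, or a
formal multiple $\lambda[M]$ with $\lambda\in(0,\infty)$, of weight
$w(x)=\lambda$. Scalars in $[0,\infty)$ act in the evident way.
\item A countable family of weighted programs is \emph{summable} when its total
weight $\lambda$ is finite. If $\lambda=0$, its sum is $0$. Otherwise, listing
its nonzero members as $\lambda_n[M_n]$, its sum is
$\lambda\bigl[\sum_n(\lambda_n/\lambda)\cdot M_n\bigr]$.
\item For $k\in K$ and a family $(x_i)_{i\in\Ar{k}}$ with $x_i=\lambda[M_i]$ for
all $i$, put $k_\lambda(x_i)_i=\lambda[\Req{k}(M_i)_i]$. We also put
$k_0(0)_i=0$.
\end{enumerate}
\end{definition}

The $\omega$-convex laws say that summable families may be reordered, and
regrouped along any partition of the index set, and that scalar multiplication
distributes over sums in each argument. The tensor law becomes
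\begin{equation}\label{eq:wtensor}
  \sum_n k_{\lambda_n}(x_{n,i})_i = k_{\lambda}\Bigl(\sum_n x_{n,i}\Bigr)_i,
  \qquad \lambda=\sum_n\lambda_n<\infty .
\end{equation}
An equation between weighted programs is thus a statement about provability. In
particular, we may not cancel a summand without justification.

\subsection{Plays and trace semantics}

An \emph{active-ending play} is a finite sequence
$k_0.i_0.\ldots.k_{n-1}.i_{n-1}$ with $i_r\in\Ar{k_r}$; the empty one is
$\varepsilon$. A \emph{passive-ending play} is $s.k$ with $s$ active-ending and
$k\in K$. ``Play'' means either of these, and an \emph{infinite play} is an
infinite sequence of the same shape. Arithmetic and inequalities between
functions on plays are understood pointwise.

\begin{definition}
A \emph{play-measure} is a function $\sigma$ from plays to $[0,\infty)$ such
that
\begin{equation}\label{eq:balance}
  \sigma(s)=\sum_{k\in K}\sigma(s.k),\qquad \sigma(s.k.i)=\sigma(s.k)
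\end{equation}
for all active-ending $s$, all $k\in K$ and all $i\in\Ar{k}$. Its \emph{weight}
is $w(\sigma)=\sigma(\varepsilon)$, and its \emph{support} $\supp(\sigma)$ is the
set of plays where it is positive. A \emph{strategy} is a play-measure of weight
$1$.
\end{definition}

Unlike~\cite{BGL}, we allow weights above $1$. A play-measure decreases along
plays, so its support is closed under prefixes. A countable sum of play-measures
with finite total weight is a play-measure, and so is any finite real linear
combination that is nowhere negative.

The \emph{residual} $\sigma/k.i$ is the play-measure $s\mapsto\sigma(k.i.s)$, of
weight $\sigma(k)$. In the other direction, given play-measures
$(\sigma_i)_{i\in\Ar{k}}$ all of weight $\lambda$, let $k_\lambda(\sigma_i)_i$
send $\varepsilon$ and $k$ to $\lambda$, send $k.i.s$ to $\sigma_i(s)$, and send
all other plays to $0$. Thus $\sigma=\sum_kk_{\sigma(k)}(\sigma/k.i)_i$. Here and
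below, a sum over $k\in K$ has only countably many nonzero terms.

\begin{definition}
The \emph{trace semantics} of a program is the strategy given by
\begin{align*}
  \Tr(\Req{k}(M_i)_i)&=k_1(\Tr(M_i))_i,\\
  \Tr\Bigl(\sum_np_n\cdot M_n\Bigr)&=\sum_np_n\Tr(M_n).
\end{align*}
\end{definition}

Evaluating at a play shows that $\Tr$ respects
\eqref{eq:unit}--\eqref{eq:tensor}. So we may put
$\Tr(\lambda[M])=\lambda\Tr(M)$ and $\Tr(0)=0$. This map preserves weights, sums,
scalar multiples and the operations $k_\lambda$. Our goal is to prove that it is
injective.

\section{Well-founded Normal Forms and Covers}\label{sec:nf}

Apart from \cref{lem:cover}, the results of this section are versions of those
in~\cite[Secs.~V and~VI]{BGL}.

\begin{definition}
A play-measure is \emph{well-founded} when no infinite play has all of its
finite prefixes in the support.
\end{definition}

Well-founded play-measures are closed under scalar multiples and finite sums,
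and any play-measure below a well-founded one is well-founded. We may argue by
induction on a well-founded $\sigma$, taking its predecessors to be the residuals
$\sigma/k.i$ with $\sigma(k)>0$. In this way we define its \emph{normal form}
\[
  \nf\sigma=\sum_{k\,:\,\sigma(k)>0}k_{\sigma(k)}\bigl(\nf{\sigma/k.i}\bigr)_i ,
\]
a weighted program with $\Tr(\nf\sigma)=\sigma$. In particular $\nf0=0$.

\begin{lemma}\label{lem:shallow}
Any weighted program $x$, with $\Tr(x)=\mu$, can be written as
$\sum_kk_{\mu(k)}(x_{k,i})_i$ with $\Tr(x_{k,i})=\mu/k.i$.
\end{lemma}
\begin{proof}
The weighted programs of the form $\sum_kk_{\lambda_k}(x_{k,i})_i$ include $0$
and all $[\Req{k}(M_i)_i]$. They are closed under scalar multiples, and under
sums by \eqref{eq:wtensor}. So every weighted program has this form. Applying
$\Tr$ identifies $\lambda_k$ and $\Tr(x_{k,i})$.
\end{proof}

\begin{lemma}[Subtraction]\label{lem:subtract}
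If $\sigma$ is well-founded and $\sigma\le\Tr(x)$, then $x=\nf\sigma+z$ for some
weighted program $z$.
\end{lemma}
\begin{proof}
We use induction on $\sigma$, writing $x$ as in \cref{lem:shallow}. For all $k$
and $i$ we have $x_{k,i}=\nf{\sigma/k.i}+z_{k,i}$ for some $z_{k,i}$: this is the
inductive hypothesis if $\sigma(k)>0$, and trivial otherwise. The weight of
$z_{k,i}$ is $\mu(k)-\sigma(k)$, independently of $i$. By \eqref{eq:wtensor}, we
can take $z=\sum_kk_{\mu(k)-\sigma(k)}(z_{k,i})_i$.
\end{proof}

\begin{corollary}\label{cor:wf}
If $\Tr(x)$ is well-founded, then $x=\nf{\Tr(x)}$. Hence, for well-founded
play-measures $\sigma_n$ and scalars $c_n\ge0$, if $\sigma=\sum_nc_n\sigma_n$ is
a well-founded play-measure then $\nf\sigma=\sum_nc_n\nf{\sigma_n}$.
\end{corollary}
\begin{proof}
Take $\sigma=\Tr(x)$ in \cref{lem:subtract}. Then $z$ has weight $0$.
\end{proof}

\begin{lemma}[Series form]\label{lem:series}
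Let $M$ be a program, and $(p_n)_{n\in\nats}$ positive reals with sum $1$. Then
$[M]=\sum_n\nf{\sigma_n}$ for some well-founded play-measures $\sigma_n$ with
$w(\sigma_n)=p_n$.
\end{lemma}
\begin{proof}
We first show that the weights can be adjusted. Suppose $[M]=\sum_j\nf{\tau_j}$
for a finite or infinite sequence of nonzero well-founded $\tau_j$. Partition
$[0,1)$ into consecutive intervals $I_j$ of lengths $w(\tau_j)$, and also into
consecutive intervals $J_n$ of lengths $p_n$. Put
\[
  \sigma_n=\sum_j\frac{|I_j\cap J_n|}{|I_j|}\,\tau_j .
\]
The right endpoint of $J_n$ is less than $1$, so this sum is finite. Hence
$\sigma_n$ is well-founded, of weight $p_n$. Regrouping and \cref{cor:wf} give
$[M]=\sum_n\nf{\sigma_n}$.

Now we use induction on $M$. If $M$ is a choice, we merge the series of its
components into one, and adjust the weights. If $M=\Req{k}(M_i)_i$, write
$[M_i]=\sum_n\nf{\sigma_{i,n}}$ with $w(\sigma_{i,n})=p_n$. By
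\eqref{eq:wtensor}, $[M]=\sum_nk_{p_n}(\nf{\sigma_{i,n}})_i$. Each summand has
well-founded trace semantics, so is a normal form by \cref{cor:wf}.
\end{proof}

We shall want to use small multiples of a strategy $\mu$ as error terms, although
$\mu$ need not be well-founded. The next notion provides a well-founded
substitute.

\begin{definition}
Let $\mu$ and $\sigma$ be play-measures. A \emph{$\mu$-cover} of $\sigma$ is a
well-founded play-measure $\nu\le2\mu$ such that $\nu(s.k)=\mu(s.k)$ for every
active-ending $s\in\supp(\sigma)$ and every $k\in K$.
\end{definition}

Such a $\nu$ agrees with $\mu$ on all of $\supp(\sigma)$, by \eqref{eq:balance}.
It is also a $\mu$-cover of any play-measure below $\sigma$.

\begin{lemma}\label{lem:cover}
If $\mu=\Tr(x)$, then every well-founded $\sigma$ has a $\mu$-cover of weight
$w(\mu)$.
\end{lemma}
\begin{proof}
We use induction on $\sigma$, for all $x$ at once. Suppose first that
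$\sigma=0$. If $x=0$, take $\nu=0$. Otherwise \cref{lem:series}, with
$p_0=\frac12$, gives after rescaling a well-founded $\sigma_0\le\mu$ of weight
$w(\mu)/2$, and we take $\nu=2\sigma_0$.

For general $\sigma$, write $x$ as in \cref{lem:shallow}. Each $\sigma/k.i$ has a
$(\mu/k.i)$-cover $\nu_{k,i}$ of weight $\mu(k)$, by the inductive hypothesis if
$\sigma(k)>0$ and by the previous case otherwise. Then
$\nu=\sum_kk_{\mu(k)}(\nu_{k,i})_i$ is as required.
\end{proof}

\section{Cancelling Small Terms}\label{sec:small}

Throughout this section, $\mu$ is a fixed strategy.

\begin{definition}
A weighted program is \emph{$\mu$-small} when it has the form
$\sum_n\nf{\eta_n}$, where each $\eta_n$ is well-founded and $\eta_n\le c_n\mu$
for some scalars $c_n\ge0$ with $\sum_nc_n<\infty$.
\end{definition}

The sum of two $\mu$-small weighted programs is again $\mu$-small.

\begin{proposition}\label{prop:cancel}
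Let $\Tr(x)=\Tr(y)=\mu$, and let $u$ be $\mu$-small. If $x+u=y+u$, then $x=y$.
\end{proposition}
\begin{proof}
Write $u=\sum_n\nf{\eta_n}$ with $\eta_n\le c_n\mu$, and take an integer
$r>\sum_nc_n$. \cref{lem:subtract} gives $c_nx=\nf{\eta_n}+z_n$ for each $n$.
Summing these equations and adding $(r-\sum_nc_n)x$, we get $rx=u+z$ for some
$z$. Adding $z$ to the hypothesis therefore gives
\[
  x+rx=y+rx .
\]
Applying this $r$ times, each time replacing one copy of $x$ by $y$, we obtain
$rx+rx=ry+rx$. By symmetry, $ry+ry=rx+ry$. Thus $2rx=2ry$, and we multiply by
$1/(2r)$.
\end{proof}

Small terms arise when we compare two series whose partial sums are close.

\begin{proposition}\label{prop:close}
Let $(\sigma_n)$ and $(\tau_n)$ be sequences of well-founded play-measures, each
of finite total weight, and put $h_n=\sum_{j\le n}(\sigma_j-\tau_j)$. Suppose
that
\[
  |h_n|\le\eta_n\le c_n\mu\qquad(n\in\nats)
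\]
for well-founded play-measures $\eta_n$ and scalars $c_n$ with
$\sum_nc_n<\infty$. Then there is a $\mu$-small $v$ with
\[
  \sum_n\nf{\sigma_n}+v=\sum_n\nf{\tau_n}+v .
\]
\end{proposition}
\begin{proof}
The function $\theta_n=\eta_n+h_n$ satisfies $0\le\theta_n\le2\eta_n$, so it is a
well-founded play-measure. With $\eta_{-1}=\theta_{-1}=0$, we have
\[
  \sigma_n+\theta_{n-1}+\eta_n=\tau_n+\theta_n+\eta_{n-1}\qquad(n\in\nats).
\]
By \cref{cor:wf}, the same equation holds between the normal forms. Summing over
$n$ gives the claim, with $v=\sum_n\nf{\theta_n}+\sum_n\nf{\eta_n}$.
\end{proof}

\section{Cut-off Functions}\label{sec:cutoff}

This section is purely semantic. We fix a strategy $\mu$ and a play-measure
$\Phi\ge\mu$ with $\supp(\Phi)=\supp(\mu)$.

\begin{definition}
For $s\in\supp(\mu)$, put
\[
  m(s)=\frac{\Phi(s)}{\mu(s)},\qquad
  \bar m(s)=\max_{t\text{ a prefix of }s}m(t),
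\]
where $s$ counts as a prefix of itself. For $0<\delta\le1$, the \emph{cut-off}
$\chi_\delta$ and the \emph{reserve} $\gamma_\delta$ are given by
\[
  \chi_\delta(s)=\bar m(s)^{-\delta},\qquad
  \gamma_\delta(s)=\delta\,\chi_\delta(s)\Bigl(1-\frac{m(s)}{\bar m(s)}\Bigr).
\]
Both are defined to be $0$ outside $\supp(\mu)$.
\end{definition}

However the inputs are chosen, $m$ is a martingale with respect to $\mu$, and
$\bar m$ is its running maximum. We shall use only the following elementary
facts.

\begin{lemma}\label{lem:chi}
\begin{enumerate}[wide]
\item\label{it:range} We have $0\le\chi_\delta\le1$ and
$0\le\gamma_\delta\le\delta$. Both functions take the same value at $s.k.i$ as at
$s.k$, and $\chi_\delta(s.k)\le\chi_\delta(s)$.
\item\label{it:limit} As $\delta$ decreases to $0$, the function $\chi_\delta$
increases pointwise to $1$ on $\supp(\mu)$.
\item\label{it:tail} If $\pi\le\mu$ is a play-measure and $L\pi\le\Phi$ with
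$L>0$, then $\chi_\delta\pi\le L^{-\delta}\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two parts hold because $1\le m\le\bar m<\infty$ and $m(s.k.i)=m(s.k)$.
For the third, let $s\in\supp(\pi)$ and $t=\pi(s)/\mu(s)\in(0,1]$. Then
$\bar m(s)\ge Lt$, so $\chi_\delta(s)\,t\le L^{-\delta}t^{1-\delta}\le L^{-\delta}$.
\end{proof}

The cut-off decreases along a play. The next inequality says that the reserve,
though never larger than $\delta$, can always pay for this decrease on average.
It is an instance of the Az\'ema--Yor construction~\cite{AY,OY}.

\begin{lemma}\label{lem:AY}
Write $\chi=\chi_\delta$ and $\gamma=\gamma_\delta$. For every active-ending
$s\in\supp(\mu)$,
\begin{multline*}
  \sum_k\gamma(s.k)\mu(s.k)\\
  \ge\gamma(s)\mu(s)+\sum_k\bigl(\chi(s)-\chi(s.k)\bigr)\mu(s.k).
\end{multline*}
\end{lemma}
\begin{proof}
Let $a=\bar m(s)$, and let
\[
  \ell(t)=a^{-\delta}\bigl(1+\delta(1-t/a)\bigr)
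\]
be the tangent at $a$ to the convex function $t\mapsto t^{-\delta}$. By
definition, $(\chi+\gamma)(s)=\ell(m(s))$.

Let $s.k\in\supp(\mu)$. If $m(s.k)\le a$, then $\bar m(s.k)=a$, so
$(\chi+\gamma)(s.k)=\ell(m(s.k))$. If $m(s.k)>a$, then $\gamma(s.k)=0$ and
$\chi(s.k)=m(s.k)^{-\delta}\ge\ell(m(s.k))$ by convexity. Summing over these $k$,
we get
\begin{align*}
  \sum_k(\chi+\gamma)(s.k)\,\mu(s.k)&\ge\sum_k\ell(m(s.k))\,\mu(s.k)\\
  &=\ell(m(s))\,\mu(s)\\
  &=(\chi+\gamma)(s)\,\mu(s).
\end{align*}
The first equality holds because $\ell$ is affine and $\mu$ and $\Phi$ are
play-measures with the same support. Since $\mu(s)=\sum_k\mu(s.k)$, this
rearranges to the claim.
\end{proof}

\begin{lemma}[Interpolation]\label{lem:sandwich}
Let $f\le g$ be functions from plays to $[0,\infty)$, each taking the same value
at $s.k.i$ as at $s.k$. Suppose that, for all active-ending $s$,
\[
  \sum_kf(s.k)\le f(s),\qquad g(s)\le\sum_kg(s.k)<\infty .
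\]
Then there is a play-measure $\alpha$ with $f\le\alpha\le g$.
\end{lemma}
\begin{proof}
We define $\alpha$ by recursion on length, starting with
$\alpha(\varepsilon)=f(\varepsilon)$. Suppose that $s$ is active-ending and
$f(s)\le\alpha(s)\le g(s)$. Then $\alpha(s)$ lies between $\sum_kf(s.k)$ and
$\sum_kg(s.k)$. So there is $t\in[0,1]$ such that the numbers
\[
  \alpha(s.k)=(1-t)f(s.k)+t\,g(s.k)
\]
have sum $\alpha(s)$. Put $\alpha(s.k.i)=\alpha(s.k)$. The bounds
$f\le\alpha\le g$ hold at all the new plays.
\end{proof}

We can now prove the central estimate.

\begin{proposition}\label{prop:approx}
Let $\sigma\le\mu$ be a well-founded play-measure, let $\nu$ be a $\mu$-cover of
$\sigma$, and let $0<\delta\le1$. There is a well-founded play-measure $\alpha$
with
\[
  \chi_\delta\sigma\le\alpha\le\chi_\delta\sigma+\delta\nu .
\]
\end{proposition}
\begin{proof}
Write $\chi=\chi_\delta$ and $\gamma=\gamma_\delta$. Put $f=\chi\sigma$ and
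\[
  g(s)=\begin{cases}
    \chi(s)\sigma(s)+\gamma(s)\mu(s)&(s\in\supp(\sigma))\\
    \delta\nu(s)&(s\notin\supp(\sigma)).
  \end{cases}
\]
Since $\gamma\le\delta$, and $\nu=\mu$ on $\supp(\sigma)$, we have
\[
  f\le g\le\chi\sigma+\delta\nu\le\sigma+\nu .
\]
So any play-measure between $f$ and $g$ has the required properties, and it
remains to check the hypotheses of \cref{lem:sandwich}.

By \cref{lem:chi}(\ref{it:range}), neither $f$ nor $g$ changes at an input, and
$\sum_kf(s.k)\le f(s)$. The sums $\sum_kg(s.k)$ are finite because
$g\le\sigma+\nu$. If an active-ending $s$ is outside $\supp(\sigma)$, then so is
every $s.k$, and $g(s)=\sum_kg(s.k)$ because $\nu$ is a play-measure.

Finally, let $s\in\supp(\sigma)$ be active-ending. For every $k$,
\[
  g(s.k)\ge\chi(s.k)\sigma(s.k)+\gamma(s.k)\mu(s.k).
\]
Indeed, this is an equality if $s.k\in\supp(\sigma)$, and otherwise it follows
from $\nu(s.k)=\mu(s.k)$. Using \cref{lem:AY}, and then $\chi(s)\ge\chi(s.k)$ and
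$\mu\ge\sigma$, we obtain
\begin{align*}
  \sum_kg(s.k)&\ge\sum_k\chi(s.k)\sigma(s.k)+\gamma(s)\mu(s)\\*
  &\qquad+\sum_k\bigl(\chi(s)-\chi(s.k)\bigr)\mu(s.k)\\
  &\ge\sum_k\chi(s)\sigma(s.k)+\gamma(s)\mu(s)\\
  &=g(s).\qedhere
\end{align*}
\end{proof}

\section{Completeness for Arbitrary Signatures}\label{sec:main}

\begin{theorem}[Tensor completeness]\label{thm:main}
Over any signature, programs $M$ and $N$ are trace equivalent if and only if
$M\equiv N$.
\end{theorem}
\begin{proof}
We noted soundness in \cref{sec:prelims}. For completeness, let $x=[M]$ and
$y=[N]$, and suppose that $\Tr(x)=\Tr(y)=\mu$.

\smallskip\noindent\emph{Step 1: choosing the cut-offs.}
Put $\delta_n=2^{-n}$ and $L_n=2^{4^n}$, and let $p_n=c\,\delta_n/L_n$, with
$c>0$ chosen so that $\sum_np_n=1$. By \cref{lem:series},
\[
  x=\sum_j\nf{\sigma_j},\qquad y=\sum_j\nf{\tau_j},
\]
where $\sigma_j$ and $\tau_j$ are well-founded of weight $p_j$. Thus
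$\sum_j\sigma_j=\sum_j\tau_j=\mu$. Define
\[
  \Phi=\sum_jL_j(\sigma_j+\tau_j).
\]
This is a play-measure of weight $4c$, with $\Phi\ge\mu$ and
$\supp(\Phi)=\supp(\mu)$. So \cref{sec:cutoff} applies. We abbreviate
$\chi_{\delta_n}$ to $\chi^{(n)}$.

The tail $\sigma_{>n}=\sum_{j>n}\sigma_j$ satisfies $\sigma_{>n}\le\mu$ and
$L_{n+1}\sigma_{>n}\le\Phi$, and likewise for $\tau_{>n}$. Since
$L_{n+1}^{-\delta_n}=2^{-2^{n+2}}\le\delta_n$, \cref{lem:chi}(\ref{it:tail})
gives
\begin{equation}\label{eq:tails}
  \chi^{(n)}\sigma_{>n}\le\delta_n\mu,\qquad\chi^{(n)}\tau_{>n}\le\delta_n\mu .
\end{equation}

\smallskip\noindent\emph{Step 2: slicing.}
For each $j$, choose a $\mu$-cover $\nu_j$ of $\sigma_j+\tau_j$, by
\cref{lem:cover}. For $n\ge j$, \cref{prop:approx} gives well-founded
play-measures $\alpha_{j,n}$ and $\beta_{j,n}$ with
\begin{equation}\label{eq:ab}
\begin{aligned}
  \chi^{(n)}\sigma_j&\le\alpha_{j,n}\le\chi^{(n)}\sigma_j+\delta_n\nu_j,\\
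  \chi^{(n)}\tau_j&\le\beta_{j,n}\le\chi^{(n)}\tau_j+\delta_n\nu_j .
\end{aligned}
\end{equation}
Define $\sigma_{j,j}=\alpha_{j,j}$ and
\[
  \sigma_{j,n}=\alpha_{j,n}-\alpha_{j,n-1}+\delta_{n-1}\nu_j\qquad(n>j).
\]
For $n>j$, \eqref{eq:ab} and \cref{lem:chi}(\ref{it:limit}) give
$\sigma_{j,n}\ge(\chi^{(n)}-\chi^{(n-1)})\sigma_j\ge0$. So every $\sigma_{j,n}$
is a play-measure. Telescoping gives
\begin{equation}\label{eq:telescope}
  \sum_{r=j}^{n}\sigma_{j,r}=\alpha_{j,n}+\Bigl(\sum_{r=j}^{n-1}\delta_r\Bigr)\nu_j .
\end{equation}
As $n\to\infty$, we have $\alpha_{j,n}\to\sigma_j$ pointwise, again by
\eqref{eq:ab} and \cref{lem:chi}(\ref{it:limit}). Hence
\[
  \sum_{n\ge j}\sigma_{j,n}=\sigma_j+2\delta_j\nu_j .
\]
The right-hand side is well-founded. So each $\sigma_{j,n}$ is well-founded, and
\cref{cor:wf} yields
\begin{equation}\label{eq:slices}
  \sum_{n\ge j}\nf{\sigma_{j,n}}=\nf{\sigma_j}+2\delta_j\nf{\nu_j}.
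\end{equation}
Define $\tau_{j,n}$ in the same way from $\beta_{j,n}$. The analogues of
\eqref{eq:telescope} and \eqref{eq:slices} hold, with the same $\nu_j$.

\smallskip\noindent\emph{Step 3: regrouping.}
Put
\[
  u=\sum_j2\delta_j\nf{\nu_j},\qquad
  \sigma'_n=\sum_{j\le n}\sigma_{j,n},\qquad
  \tau'_n=\sum_{j\le n}\tau_{j,n}.
\]
Then $u$ is $\mu$-small, because $2\delta_j\nu_j\le4\delta_j\mu$. The
play-measures $\sigma'_n$ and $\tau'_n$ are finite sums of well-founded ones, so
are well-founded. We sum \eqref{eq:slices} over $j$ and regroup by $n$, which is
allowed as the total weight $1+w(u)$ is finite. Doing the same for $y$, we get
\begin{equation}\label{eq:regrouped}
  x+u=\sum_n\nf{\sigma'_n},\qquad y+u=\sum_n\nf{\tau'_n}.
\end{equation}

\smallskip\noindent\emph{Step 4: comparing partial sums.}
Let $h_n=\sum_{r\le n}(\sigma'_r-\tau'_r)$. The multiples of $\nu_j$ in
\eqref{eq:telescope} are the same for both series, so
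$h_n=\sum_{j\le n}(\alpha_{j,n}-\beta_{j,n})$. Writing
\[
  d_n=\sum_{j\le n}(\sigma_j-\tau_j)=\tau_{>n}-\sigma_{>n},
\]
we deduce from \eqref{eq:ab} that
\[
  |h_n|\le\chi^{(n)}|d_n|+\delta_n\sum_{j\le n}\nu_j .
\]
By \eqref{eq:tails}, $\chi^{(n)}|d_n|\le\delta_n\mu$. Moreover, if $d_n(s)\ne0$
then $s\in\supp(\sigma_j+\tau_j)$ for some $j\le n$, and so $\mu(s)=\nu_j(s)$.
Therefore $\chi^{(n)}|d_n|\le\delta_n\sum_{j\le n}\nu_j$. Altogether, the
well-founded play-measure $\eta_n=2\delta_n\sum_{j\le n}\nu_j$ satisfies
\[
  |h_n|\le\eta_n\le4(n+1)2^{-n}\mu .
\]
These coefficients are summable. By \cref{prop:close} and \eqref{eq:regrouped},
there is a $\mu$-small $v$ with
\[
  x+(u+v)=y+(u+v).
\]
As $u+v$ is $\mu$-small, \cref{prop:cancel} gives $x=y$, that is, $M\equiv N$.
\end{proof}

Since strategies are real-valued functions, their convex combinations can be
cancelled. So we also answer the question about cancellation
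in~\cite[Sec.~X]{BGL}.

\begin{corollary}\label{cor:cancel}
Over any signature, if $M+_pU\equiv N+_pU$ with $p>0$, then $M\equiv N$.
\end{corollary}

\section{Completeness for Order and Distance}\label{sec:distance}

We now bring in the description of definable strategies from~\cite{BGL}.

\begin{definition}
A \emph{partial counterstrategy} $\rho$ is a partial function that assigns to
some passive-ending plays $s.k$ an input in $\Ar{k}$. The set $\fail$ consists of
the passive-ending plays at which $\rho$ is undefined, and in which each input is
the one that $\rho$ assigns to the preceding prefix. For a nonnegative function
$f$ on plays, put $\rho[f]=\sum_{s\in\fail}f(s)$. A play-measure $\sigma$ is
\emph{victorious} when $\rho[\sigma]=w(\sigma)$ for all $\rho$.
\end{definition}

\begin{theorem}[{\cite[Sec.~VIII]{BGL}}]\label{thm:def}
For every play-measure $\sigma$ and partial counterstrategy $\rho$ we have
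$\rho[\sigma]\le w(\sigma)$. A strategy is the trace semantics of a program if
and only if it is victorious.
\end{theorem}

By rescaling, the victorious play-measures are exactly those of the form
$\Tr(x)$. We can now drop well-foundedness from \cref{lem:subtract}.

\begin{corollary}\label{cor:order}
If $\pi$ is a play-measure and $\pi\le\Tr(x)$, then there is a unique weighted
program $z$ with $\Tr(z)=\pi$, and $x=z+x'$ for a unique $x'$.
\end{corollary}
\begin{proof}
Put $\pi'=\Tr(x)-\pi$. For each $\rho$, the inequalities $\rho[\pi]\le w(\pi)$
and $\rho[\pi']\le w(\pi')$ add up to an equality, so both are equalities. Thus
$\pi=\Tr(z)$ and $\pi'=\Tr(x')$ for some $z$ and $x'$. By \cref{thm:main}, $\Tr$
is injective, which gives $x=z+x'$ and both uniqueness claims.
\end{proof}

A user who follows $\rho$ against a program observes a random element of
$\fail$. This suggests the following distance.

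\begin{definition}
For programs $M$ and $N$ with trace semantics $\mu$ and $\mu'$, put
$d(M,N)=\sup_\rho\frac12\,\rho[\,|\mu-\mu'|\,]$.
\end{definition}

\begin{theorem}\label{thm:distance}
Over any signature, $d(M,N)$ is the least $p\in[0,1]$ for which there are
programs $M'$, $N'$ and $P$ with
\[
  M\equiv M'+_pP,\qquad N\equiv N'+_pP .
\]
\end{theorem}
\begin{proof}
Let $e=\min(\mu,\mu')$. As $\rho[\mu]=\rho[\mu']=1$ for all $\rho$, we have
$1-d(M,N)=\inf_\rho\rho[e]$. If $M'$, $N'$ and $P$ are as displayed, then
$(1-p)\Tr(P)\le e$. Hence $1-p\le\rho[e]$ for all $\rho$, and so $p\ge d(M,N)$.

For the converse we construct a common part of $\mu$ and $\mu'$, as
in~\cite{MPR,LM}. For active-ending $s$ and $k\in K$, put
\begin{align*}
  q(s)&=\inf_\rho\sum_{t\in\fail}e(s.t),\\
  q(s.k)&=\min\Bigl(e(s.k),\ \inf_{i\in\Ar{k}}q(s.k.i)\Bigr),
\end{align*}
with $\inf\emptyset=\infty$. A partial counterstrategy decides, independently for
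each first output $k$, whether to stop or to give an input and continue as some
partial counterstrategy. Only countably many $k$ have $e(s.k)>0$, so the
infimum may be taken termwise, giving $q(s)=\sum_kq(s.k)$. Now define
$\pi(\varepsilon)=q(\varepsilon)$ and
\[
  \pi(s.k.i)=\pi(s.k)=\pi(s)\,q(s.k)/q(s),
\]
reading $0/0$ as $0$. Since $q(s.k)\le q(s.k.i)$, induction on length gives
$\pi\le q$. It follows that $\pi$ is a play-measure of weight $1-d(M,N)$, with
$\pi\le\mu$ and $\pi\le\mu'$.

By \cref{cor:order}, $[M]=z+x'$ and $[N]=z+y'$, with the same $z$ of weight
$1-d(M,N)$. Normalizing $x'$, $y'$ and $z$ gives $M'$, $N'$ and $P$. (For a
summand of weight $0$, any program will do.)
\end{proof}

\section{Monads and Theories}\label{sec:monads}

Let $\dist$ be the monad of discrete probability distributions on
$\mathbf{Set}$, and $T_S$ the free monad on $S$. Their tensor $\dist\otimes T_S$
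sends a set $A$ to the set of programs with variables from $A$, modulo the laws
of \cref{fig:laws}. Write $S+A$ for $S$ with a new constant for each element of
$A$. The monad $\vict_S$ of~\cite[Sec.~IX]{BGL} sends $A$ to the set of
victorious strategies over $S+A$, with the monad structure induced by
substitution of programs. The following statement is shown there to be
equivalent to tensor completeness, and we recall the direction that we need.

\begin{theorem}\label{thm:monad}
For every signature $S$, trace semantics is an isomorphism of monads
$\dist\otimes T_S\cong\vict_S$.
\end{theorem}
\begin{proof}
For a constant $a$, the tensor law reads $\sum_np_n\cdot a=a$, which already
follows from \eqref{eq:unit} and \eqref{eq:assoc}. So variables may be treated as
constants, and $(\dist\otimes T_S)A$ is the set of $(S+A)$-programs modulo
$\equiv$. Trace semantics maps this set into $\vict_SA$. It is injective by
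\cref{thm:main}, surjective by \cref{thm:def}, and respects variables and
substitution by the definition of $\vict_S$.
\end{proof}

In particular, whenever the operations of $S$ are interpreted in an
$\omega$-convex space by maps that preserve countable convex combinations, the
value of a program depends only on its trace semantics. The space need not be
cancellative.

\section{Conclusions}\label{sec:conc}

The tensor of countable probabilistic choice with I/O axiomatizes trace
equivalence over every signature (\cref{thm:main}). Together with the
definability theorem of~\cite{BGL}, this identifies programs modulo
tensor-equivalence with victorious strategies, and the identification extends to
order, distance and monad structure.

The size of the arities plays no role in the proof. All estimates are relative to
the common trace semantics, and the functions that they involve do not change
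when an input is received. We have not addressed the two other directions
suggested in~\cite{BGL}, namely continuous distributions and the combination of
probability with nondeterminism.

\end{document}
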